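\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Classical freeness for $\osp(1|2)$ and $N=2$]{Classical Freeness of the Affine $\osp(1|2)$ and $N=2$ Superconformal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex superalgebra is classically free if its associated graded algebra is the arc algebra of its $C_2$-algebra. This property was known to hold for the simple affine vertex superalgebra of $\osp(1|2)$ at nonnegative integer levels, and to fail for the simple $N=2$ superconformal algebra at central charge $1$. We decide it for every noncritical level $k$ and every central charge $c$. Apart from the universal algebras and the nonnegative integer levels, it holds exactly for two infinite families, $k=-\frac32+\frac1{4n}$ and $c=-6n$. We bound the Hilbert series of the arc algebras by multiple $q$-series and evaluate these by means of Bailey pairs.
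\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

One of the Andrews--Gordon identities \cite{Andrews-book} states that for $n\geq 1$,
\begin{align}\label{AG}
\sum_{N_1\geq \cdots \geq N_n\geq 0}\frac{q^{\sum_i N_i(N_i+1)}}{(q)_{N_1-N_2}\cdots (q)_{N_{n-1}-N_n}(q)_{N_n}}
=\frac{(q,q^{2n+2},q^{2n+3};q^{2n+3})_\infty}{(q)_\infty}.
\end{align}
Our notation is
\begin{align*}
(a)_m=(a;q)_m:=\prod_{i=0}^{m-1}(1-aq^i),\qquad (a_1,\dots,a_r;q)_m:=\prod_{i=1}^r(a_i;q)_m,
\end{align*}
where the base is omitted when it equals $q$, and $1/(q)_m=0$ for $m<0$. The left side of \eqref{AG} is the Hilbert series of the arc algebra of $\C[w]/(w^{n+1})$ with $w$ of weight $2$ (see \cite{FS,BMS}). The right side is the character of the Virasoro minimal model $\mathrm{Vir}_{2,2n+3}$. Thus \eqref{AG} says that a certain vertex algebra has the same size as a certain arc algebra.

The same comparison can be made for any vertex superalgebra $V$. Let $\gr V$ be the associated graded algebra of Li's filtration \cite{Li-filtration}, and let $R_V$ be Zhu's $C_2$-algebra. There is a canonical surjection \cite{Arakawa,HaoLi}
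\begin{align*}
J_\infty R_V\longrightarrow \gr V
\end{align*}
from the arc algebra of $R_V$. Following van Ekeren and Heluani \cite{EH}, who met this condition in their study of chiral homology, one calls $V$ \emph{classically free} if this map is injective. Freely generated algebras are classically free. It is an open problem to determine which of their simple quotients are (see e.g.\ \cite{CLS,HaoLi}).

For the Virasoro algebra the answer is known: $\mathrm{Vir}_{p,p'}$ with $2\leq p<p'$ is classically free if and only if $p=2$ \cite{EH}. Further examples include $L_k(\mathfrak{sl}_2)$ at positive integer levels \cite{EH}, the cosets studied by Linshaw and Song \cite{LS}, and $L_1(\mathfrak{sl}_n)$ \cite{Kanade}. Less is known at fractional levels. Arakawa and Dai \cite{AD} recently proved classical freeness for $\mathfrak{sl}_2$ at the boundary admissible levels. On the other hand, it fails for $\mathfrak{sl}_n$ at the boundary admissible level $-3n/4$ for odd $n\geq 3$ \cite{Counter}.

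For superalgebras, Hao Li \cite{HaoLi} showed that the $N=1$ minimal models of type $(2,4n)$ are classically free, and that the simple $N=2$ algebra of central charge $1$ is not. Creutzig, Linshaw and Song \cite{CLS} proved that $L_k(\osp(1|2r))$ is classically free for every positive integer $k$.

In this paper we solve the classification problem for $\osp(1|2)$ and for the $N=2$ algebra. Let $\g=\osp(1|2)$, with even basis $e,h,f$ and odd basis $x,y$, and nonzero brackets
\begin{gather*}
[h,e]=2e,\quad [h,f]=-2f,\quad [e,f]=h,\quad [h,x]=x,\quad [h,y]=-y,\\
[e,y]=-x,\quad [f,x]=-y,\quad [x,x]=2e,\quad [x,y]=h,\quad [y,y]=-2f.
\end{gather*}
Let $V^k$ be its universal affine vertex superalgebra, where $k$ is the level of the even subalgebra $\mathfrak{sl}_2$. Let $L_k$ be the simple quotient. In the symmetric superalgebra $S(\g)$ we put
\begin{equation}\label{def-Q}
\begin{gathered}
\Omega=h^2+4ef-2xy,\\
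Q_+=2ey-hx,\qquad Q_0=xy-\Omega,\qquad Q_-=2fx+hy.
\end{gathered}
\end{equation}
In all characters $q$ records the conformal weight and $z$ records the charge, which here is the eigenvalue of $h$.

\begin{theorem}\label{thm-osp}
Suppose that $k\neq -\frac32$ and that $V^k$ is not simple. Then $L_k$ is classically free if and only if
\begin{align*}
k\in\Z_{\geq 0}\qquad\text{or}\qquad k=-\frac32+\frac1{4n}\quad\text{for some integer } n\geq 1.
\end{align*}
In the second case $R_{L_k}=S(\g)/(\Omega^{n-1}Q_+,\Omega^{n-1}Q_0,\Omega^{n-1}Q_-)$, and
\begin{align}\label{main-osp}
\ch J_\infty R_{L_k}=\frac{(q^{2n},zq^{2n},q^{2n}/z;q^{2n})_\infty\,(-zq,-q/z)_\infty}{(q,z^2q,q/z^2)_\infty}.
\end{align}
\end{theorem}

The direct analogues of the boundary levels of $\mathfrak{sl}_2$ are the levels $-\frac32+\frac3{2v}$ with $v>1$ prime to $6$. Theorem \ref{thm-osp} shows that classical freeness fails at all of them.

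Let $\mathcal V_c$ be the universal $N=2$ superconformal algebra of central charge $c$, and let $\mathcal M_c$ be its simple quotient. The generators $J,G^\pm,T$ have weights $1,\frac32,2$ and charges $0,\pm1,0$. By Gorelik and Kac \cite{GK}, $\mathcal V_c$ fails to be simple exactly when $c=3-6p'/p$ with coprime integers $p\geq 2$ and $p'\geq 1$.

\begin{theorem}\label{thm-N2}
Let $c=3-6p'/p$ as above. Then $\mathcal M_c$ is classically free if and only if $p=2$, that is, $c=-6n$ for some integer $n\geq 0$. For $n\geq 1$ we have
\begin{align}\label{main-N2}
\ch J_\infty R_{\mathcal M_{-6n}}=\frac1{(q)_\infty}\sum_{N_1\geq\cdots\geq N_n\geq 0}
\frac{q^{\sum_i N_i(N_i+1)}(-zq^{N_n+\frac32},-q^{N_n+\frac32}/z)_\infty}{(q)_{N_1-N_2}\cdots(q)_{N_{n-1}-N_n}}.
\end{align}
\end{theorem}

In particular, no nontrivial unitary $N=2$ minimal model is classically free. The integer levels in Theorem \ref{thm-osp} are quoted from \cite{CLS}. We do not treat the critical level $k=-\frac32$.

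Our plan for the two new families is that of \cite{AD}: we degenerate the relations, bound the Hilbert series by a filtration, and compare the bound with the known character. The filtration goes back to Feigin and Stoyanovsky \cite{FS}. For $\osp(1|2)$ we evaluate the bound by applying a finite Jacobi triple product to the innermost sums and a Bailey chain to the others. L.~Wang and S.~Wang \cite{WW} used this combination for Nahm sums of type $D$.

Section \ref{sec-pre} contains the $q$-series identities that we need and a general bound for Hilbert series. Theorems \ref{thm-osp} and \ref{thm-N2} are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

We use three standard consequences of the $q$-binomial theorem (see \cite[Chapter 3]{Andrews-book}). The first is the finite Jacobi triple product: for $r,s\geq 0$,
\begin{align}\label{JTP}
(1-Z^{-1})\frac{(Zq)_r(q/Z)_s}{(q)_{r+s+1}}=\sum_{j\in\Z}\frac{(-1)^jq^{j(j+1)/2}Z^j}{(q)_{r-j}(q)_{s+j+1}}.
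\end{align}
The other two are forms of the $q$-Chu--Vandermonde sum. For $a,b,i,j\in\Z$ and $N\geq 0$,
\begin{align}
&\sum_{\nu\geq 0}\frac{q^{(a-\nu)(b-\nu)}}{(q)_\nu(q)_{a-\nu}(q)_{b-\nu}}=\frac1{(q)_a(q)_b},\label{CV1}\\
&\sum_{m\in\Z}\frac{q^{(i-m)(j-m)}}{(q)_{i-m}(q)_{j-m}(q)_{N-i-j+m}(q)_{N+m+1}}\nonumber\\
&\hspace{4cm}=\frac{(q)_{2N+1}}{(q)_{N-i}(q)_{N+i+1}(q)_{N-j}(q)_{N+j+1}}.\label{CV2}
\end{align}

We call $(\alpha_j,\beta_N)$ a \emph{Bailey pair} if
\begin{align*}
\beta_N=\sum_{j=0}^N\frac{\alpha_j}{(q)_{N-j}(q)_{N+j+1}}\qquad(N\geq 0).
\end{align*}
Up to a factor $1-q$, this is the usual notion of a Bailey pair relative to $q$. Iterating Bailey's lemma \cite{Andrews-chain}, which in this case is \eqref{CV1}, gives for $n\geq 1$
\begin{align}\label{chain}
\sum_{N_1\geq\cdots\geq N_n\geq 0}\frac{q^{\sum_i N_i(N_i+1)}\beta_{N_n}}{(q)_{N_1-N_2}\cdots(q)_{N_{n-1}-N_n}}
=\frac1{(q)_\infty}\sum_{j\geq 0}q^{nj(j+1)}\alpha_j.
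\end{align}

Now let $V$ be $V^k$ or $\mathcal V_c$. We recall some facts from \cite{Li-filtration,Arakawa,HaoLi}. The algebra $P=R_V$ is the free supercommutative algebra on the generators of $V$, and $S=\gr V=J_\infty P$ is the free differential superalgebra on them. For $a\in P$ write
\begin{align*}
a(u)=\sum_{j\geq 0}a_ju^j,\qquad a_j=\partial^ja/j!,
\end{align*}
so that $(ab)(u)=a(u)b(u)$. The element $a_j$ has \emph{derivative degree} $j$. For a generator $a$ it is the symbol of $a_{(-1-j)}\mathbf 1$. The term $F^dV$ of Li's filtration is spanned by the PBW monomials of derivative degree at least $d$.

Let $I$ be the maximal ideal of $V$. A bar denotes the image in $P=V/F^1V$. For $X\subset P$ let $\langle X\rangle$ be the ideal of $S$ generated by all $a_j$ with $a\in X$. Then
\begin{align*}
J_\infty R_{V/I}=S/\langle\bar I\rangle,\qquad \gr(V/I)=S/\gr I,\qquad \langle\bar I\rangle\subset\gr I.
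\end{align*}
Thus $V/I$ is classically free if and only if $\langle\bar I\rangle=\gr I$. Inequalities between characters will always be coefficientwise. If $X\subset\bar I$ consists of homogeneous elements and
\begin{align}\label{criterion}
\ch S/\langle X\rangle\leq\ch V/I,
\end{align}
then equality holds, $V/I$ is classically free, and $X$ generates $\bar I$.

We will also \emph{degenerate} relations. Give each generator an auxiliary degree, shared by all its derivatives. If every defining relation of a quotient of $S$ is replaced by its part of highest auxiliary degree, then the character can only increase. Indeed, the new ideal is contained in the ideal of leading forms of the old one.

Below, ``$a(u)=O(u^d)$'' stands for the relations $a_0=\dots=a_{d-1}=0$.

\begin{lemma}\label{lem-Gordon}
Let $A$ be a quotient of $S$ by an ideal that is homogeneous in weight, charge and parity. Let $w\in P$ be even, of weight $2$ and charge $0$. Let $n\geq 1$, and let $E\subset P$ be a finite set of homogeneous elements, with an integer $1\leq i(a)\leq n$ attached to each $a\in E$. Suppose that in $A[[u]]$,
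\begin{align*}
w(u)^{n+1}=0,\qquad w(u)^{i(a)}a(u)=0\quad(a\in E).
\end{align*}
For $\mathbf N=(N_1,\dots,N_n)$ let $A_{\mathbf N}$ be the quotient of $A$ by the relations
\begin{align*}
w(u)=0,\qquad a(u)=O(u^{N_{i(a)}+\dots+N_n})\quad(a\in E).
\end{align*}
Then
\begin{align*}
\ch A\leq\sum_{N_1\geq\cdots\geq N_n\geq 0}\frac{q^{\sum_iN_i(N_i+1)}}{(q)_{N_1-N_2}\cdots(q)_{N_{n-1}-N_n}(q)_{N_n}}\ch A_{\mathbf N}.
\end{align*}
\end{lemma}

\begin{proof}
We first lower $n$ by one. In this step we allow $i(a)>n$, and we assume in addition that $w(u)=O(u^{2M})$ and $a(u)=O(u^{c_a})$ in $A$. Put $d_a=\max(n-i(a)+1,0)$. Let $A^{(t)}$ be the quotient of $A$ by
\begin{align*}
w(u)^n=0,\qquad w(u)=O(u^{2M+2t}),\qquad a(u)=O(u^{c_a+td_a})\quad(a\in E).
\end{align*}
We claim that
\begin{align}\label{one-step}
\ch A\leq\sum_{t\geq 0}\frac{q^{nt(t+1+2M)}}{(q)_t}\ch A^{(t)}.
\end{align}

Put $g(u)=w(u)^n$. Differentiating $w(u)^{n+1}=0$ gives $g(u)w'(u)=0$, and also $g(u)w(u)=0$. Repeatedly differentiating $w(u)^{i(a)}a(u)=0$ and multiplying by $w(u)$ gives $w(u)^{i(a)+d}a^{(d)}(u)=0$ for all $d\geq 0$. Hence $g(u)a^{(d)}(u)=0$ for $d<d_a$. Consequently, for every homogeneous linear form $\phi$ on $A$ and every $b\in A$, we have the following divisibilities of polynomials:
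\begin{align}\label{divisible}
v^{2M}(v-u)^2\mid\phi(g(u)w(v)b),\qquad v^{c_a}(v-u)^{d_a}\mid\phi(g(u)a(v)b).
\end{align}

Let $\mathfrak a$ be the ideal generated by the coefficients of $g(u)$. A homogeneous linear form on $\mathfrak a^t/\mathfrak a^{t+1}$ extends to a homogeneous linear form $\phi$ on $A$ that kills $\mathfrak a^{t+1}$. The original form is determined by the symmetric polynomials
\begin{align*}
F(u_1,\dots,u_t;b)=\phi(g(u_1)\cdots g(u_t)b),\qquad b\in A/\mathfrak a.
\end{align*}
Replace one factor $g(u_j)$ by $w(v_1)\cdots w(v_n)$, apply \eqref{divisible}, and then set $v_1=\dots=v_n=u_j$. This shows that
\begin{align*}
F=\prod_iu_i^{2nM}\prod_{i<j}(u_i-u_j)^{2n}\cdot G,\qquad G\in\C[u_1,\dots,u_t]^{S_t}\otimes(A/\mathfrak a)^*,
\end{align*}
where $*$ is the graded dual. By \eqref{divisible} and coprimality, $G(u_1,\dots,u_t;a(v)b)$ is divisible by $v^{c_a}\prod_i(v-u_i)^{d_a}$. Let $G^0$ be the nonzero component of $G$ of lowest total degree in the $u_i$. Then $G^0(u_1,\dots,u_t;a(v)b)$ is divisible by $v^{c_a+td_a}$. In the same way $G^0(u_1,\dots,u_t;w(v)b)$ is divisible by $v^{2M+2t}$.

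Therefore the dual of $\mathfrak a^t/\mathfrak a^{t+1}$ has a filtration whose associated graded space embeds into $\C[u_1,\dots,u_t]^{S_t}\otimes(A^{(t)})^*$. The embedding preserves the charge and shifts the weight by $2nt+2nMt+nt(t-1)$. This proves \eqref{one-step}.

Start with $M=0$ and $c_a=0$, and apply \eqref{one-step} with $n$ replaced by $j=n,n-1,\dots,1$ in turn. At step $j$ write $M=N_{j+1}$ and $t=N_j-N_{j+1}$, where $N_{n+1}=0$. The lemma follows from
\begin{align*}
\sum_{j=1}^nj\big(N_j(N_j+1)-N_{j+1}(N_{j+1}+1)\big)&=\sum_{j=1}^nN_j(N_j+1),\\
\sum_{j=i}^n(j-i+1)(N_j-N_{j+1})&=N_i+\dots+N_n.\qedhere
\end{align*}
\end{proof}

We finish this section with the seed of the Bailey chain for $\osp(1|2)$. Put $\chi_j=z^j+z^{j-1}+\dots+z^{-j}$ and
\begin{align}\label{def-Sigma}
\Sigma_N=\sum_{r,s,t\geq 0}\frac{z^{r-s}q^{t(t+r+s+1)+\binom{r+s+1}2}(z^2q)_{t+s}(q/z^2)_{t+r}}{(q)_r(q)_s(q)_{N-r-s-t}(q)_{2t+r+s+1}}.
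\end{align}

\begin{lemma}\label{lem-pair}
The following is a Bailey pair:
\begin{align*}
\alpha_j=(-1)^jq^{j(j+1)}\chi_j,\qquad \beta_N=\frac{\Sigma_N}{(-zq,-q/z)_N}.
\end{align*}
\end{lemma}

\begin{proof}
Write $B=r+s$. Apply \eqref{JTP} with $Z=z^2$ to each term of \eqref{def-Sigma}, and write the new summation index as $s+m$. We obtain
\begin{align}\label{pair-mid}
(1-z^{-2})\Sigma_N&=\sum_{r,s\geq 0}\sum_{m\in\Z}\frac{(-1)^{s+m}z^{B+2m}q^{\binom{s+m+1}2+\binom{B+1}2}}{(q)_r(q)_s}\nonumber\\
&\qquad\times\sum_{t\geq 0}\frac{q^{t(t+B+1)}}{(q)_{N-B-t}(q)_{t-m}(q)_{t+B+m+1}}.
\end{align}
We may let $t$ run over all integers. Indeed, if $m\geq 0$ or $m\leq-B-1$, then the terms with $t<0$ vanish. If $-B\leq m\leq-1$, then the sum over $r+s=B$ contains the factor
\begin{align*}
\sum_{s=0}^B\frac{(-1)^sq^{\binom{s+1}2+ms}}{(q)_s(q)_{B-s}}=\frac{(q^{m+1})_B}{(q)_B}=0.
\end{align*}
By \eqref{CV1} with $\nu=N-B-t$, the sum over $t\in\Z$ equals
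\begin{align*}
\frac{q^{m(m+B+1)}}{(q)_{N-B-m}(q)_{N+m+1}}.
\end{align*}
Now put $i=r+m$ and $j=s+m$. Then $B+2m=i+j$ and
\begin{align*}
\binom{B+1}2+m(m+B+1)=\binom{i+1}2+\binom{j+1}2+(i-m)(j-m).
\end{align*}
Summing over $m$ by \eqref{CV2}, we turn \eqref{pair-mid} into
\begin{align*}
(1-z^{-2})\Sigma_N=\sum_{i\in\Z}\frac{q^{i(i+1)/2}z^i(q)_{2N+1}}{(q)_{N-i}(q)_{N+i+1}}\cdot\sum_{j\in\Z}\frac{(-1)^jq^{j(j+1)}z^j}{(q)_{N-j}(q)_{N+j+1}}.
\end{align*}
The first sum is $(1+z^{-1})(-zq,-q/z)_N$ by \eqref{JTP}. In the second we combine $j$ with $-j-1$ and use $z^j-z^{-j-1}=(1-z^{-1})\chi_j$.
\end{proof}

\section{Proofs of the theorems}\label{sec-proof}

Finite-dimensional $\g$-modules are completely reducible. Up to parity, the simple ones are the modules $U_\lambda$ with character $\chi_\lambda$, where $\lambda\in\Z_{\geq 0}$. We have $\g\cong U_2$ and
\begin{align}\label{Sg}
\ch S(\g)=\frac{(1+zq)(1+q/z)}{(1-q)(1-z^2q)(1-q/z^2)}=\frac1{1-q^2}\sum_{j\geq 0}\big(q^j\chi_{2j}+q^{j+2}\chi_{2j+1}\big).
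\end{align}
Hence $U_\lambda$ occurs in $S^D(\g)$ at most once, and only if $D\equiv\lfloor\lambda/2\rfloor\pmod 2$. A direct computation shows that $\Omega$ is invariant and that $Q_+,Q_0,Q_-$ span a copy of $U_1$. The Sugawara field of $V^k$ is the normally ordered expression
\begin{align}\label{Sugawara}
\frac1{2k+3}\Big(\frac12hh+ef+fe-\frac12xy+\frac12yx\Big).
\end{align}
It follows that a copy of $U_\lambda$ killed by all positive modes has weight
\begin{align}\label{Casimir}
\Delta_\lambda=\frac{\lambda(\lambda+1)}{2(2k+3)}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm-osp}]
(1) We first show that the condition on $k$ is necessary. Suppose that $L_k$ is classically free, and let $D\geq 1$ be the lowest weight of $I$. The space $I_D$ is killed by all positive modes. By \eqref{Casimir} it is a sum of copies of a single $U_\lambda$, with $\lambda\geq 1$ and $\Delta_\lambda=D$. Since $\gr I=\langle\bar I\rangle$, we have isomorphisms of $\g$-modules
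\begin{align}\label{low}
I_D\cong\bar I_D\subset S^D(\g),\qquad I_{D+1}\cong\bar I_{D+1}\oplus\partial\bar I_D.
\end{align}
So $I_D\cong U_\lambda$ and $D\equiv\lfloor\lambda/2\rfloor\pmod 2$.

\textbf{Case 1.} If $\lambda=1$, then $D=2n$ for some $n\geq 1$, and $\Delta_1=D$ gives $k=-\frac32+\frac1{4n}$.

\textbf{Case 2.} If $\lambda\geq 2$, then $\g\otimes U_\lambda\cong U_{\lambda-2}\oplus\dots\oplus U_{\lambda+2}$. Choose $\mu\in\{\lambda-1,\lambda+1\}$ with $\lfloor\mu/2\rfloor=\lfloor\lambda/2\rfloor$. Then $U_\mu$ does not occur in $S^{D+1}(\g)$, so by \eqref{low} it does not occur in $I_{D+1}$. Consider the natural map to $I$ from the affine module induced from $I_D$. Its kernel contains $U_\mu$ in weight $D+1$ and is zero in weight $D$. This copy of $U_\mu$ is therefore killed by all positive modes, and $\Delta_\mu=\Delta_\lambda+1$. As $2k+3>0$, this forces $\mu=\lambda+1$ and $2k+3=\lambda+1$. By the choice of $\mu$ the number $\lambda$ is even, so $k\in\Z_{\geq 0}$.

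\medskip
(2) The algebra $L_0$ is trivial, and $L_k$ is classically free for positive integers $k$ by \cite{CLS}. From now on let $k=-\frac32+\frac1{4n}$. This is the admissible level $-\frac32+\frac p{2v}$ with $(p,v)=(2,4n)$, in the notation of \cite{CKLR}. The Kac--Wakimoto character formula \cite{KW} reads
\begin{align}\label{KW}
\ch L_k=\frac{\Pi}{(q)_\infty}\sum_{j\geq 0}(-1)^jq^{nj(j+1)}\chi_j,\qquad \Pi:=\frac{(-zq,-q/z)_\infty}{(z^2q,q/z^2)_\infty}.
\end{align}
By the Jacobi triple product this is the right side of \eqref{main-osp}. Since $\ch V^k=\Pi/(q)_\infty$, the lowest weight space $W$ of $I$ has weight $2n$ and is isomorphic to $U_1$.

We claim that $\bar W\neq 0$. The argument uses the Sugawara construction, as Arakawa, Jiang and Moreau \cite{AJM} do for Lie algebras. Let $d$ be maximal with $W\subset F^dV^k$, and let $\sigma\colon W\to S$ be the symbol map in derivative degree $d$. It is injective because $W$ is simple. For $a\in\g$ and $m\geq 0$, the mode $a_{(m)}$ acts on $S$ as the superderivation $b_j\mapsto[a,b]_{j-m}$, where a negative index gives zero. It preserves $\sigma(W)$ if $m=0$ and kills it if $m\geq 1$.

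Let $\mathfrak m\subset S$ be the ideal generated by the root variables $e_j,f_j,x_j,y_j$. Let $\nu$ be maximal with $\sigma(W)\subset\mathfrak m^\nu$, and suppose that $\nu\geq 1$. Take an element of $\sigma(W)$ whose component $\tau$ of degree $\nu$ in the root variables is nonzero. Let $a,b$ be opposite root vectors. Applying $a_{(m)}$ and taking the component of degree $\nu-1$ gives
\begin{align*}
\sum_{j\geq m}h_{j-m}\frac{\partial\tau}{\partial b_j}=0\qquad(m\geq 0).
\end{align*}
By descending induction on $j$, all $\partial\tau/\partial b_j$ vanish, which is impossible. Hence $\nu=0$.

Let $\xi\in W$ be a nonzero vector of charge $0$, and put $\eta=y_{(0)}\xi$. By charge considerations,
\begin{align*}
\sigma(\xi)\equiv\varphi\pmod{\mathfrak m},\qquad \sigma(\eta)\equiv\sum_jy_j\psi_j\pmod{\mathfrak m^2}
\end{align*}
with $\varphi,\psi_j\in\C[h_0,h_1,\dots]$, and $\varphi\neq 0$ because $\nu=0$. We have $x_{(m)}\sigma(\eta)\equiv\sum_{j\geq m}h_{j-m}\psi_j$ modulo $\mathfrak m$. The cases $m\geq 1$ give $\psi_j=0$ for $j\geq 1$, and the case $m=0$ gives $h_0\psi_0\in\C\varphi$.

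The vector $\xi$ is invariant under the even part of $\g$, so \eqref{Sugawara} yields
\begin{align*}
(2k+3)\,\partial\xi=y_{(-1)}x_{(0)}\xi-x_{(-1)}\eta.
\end{align*}
Order PBW monomials with the modes of $f,y$ on the left and those of $e,x$ on the right. Project onto the monomials in the modes of $h$ alone. This projection commutes with $\partial$ and kills the first term on the right. In derivative degree $d+1$ we find
\begin{align*}
(2k+3)\,\partial\varphi=-\sum_jh_{j+1}\psi_j=-h_1\psi_0.
\end{align*}
Thus $h_0\,\partial\varphi\in\C h_1\varphi$. If the last variable $h_j$ occurring in $\varphi$ had $j\geq 1$, then $h_0\,\partial\varphi$ would involve $h_{j+1}$ while $h_1\varphi$ would not. Hence $\varphi\in\C[h_0]$ and $d=0$, as claimed.

By \eqref{Sg}, $\bar W$ is spanned by
\begin{align*}
X=\{\Omega^{n-1}Q_+,\ \Omega^{n-1}Q_0,\ \Omega^{n-1}Q_-\}.
\end{align*}
The ideal of $P$ generated by $X$ is $\g$-stable and contains $x\Omega^{n-1}Q_0=-x\Omega^n$. It therefore contains $\Omega^n\g$ and $\Omega^{n+1}$.

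\medskip
(3) It remains to prove \eqref{criterion} for $A=S/\langle X\rangle$. For $N\geq t\geq 0$ let $H_{N,t}$ be the quotient of $S$ by
\begin{align*}
\Omega(u)=0,\qquad a(u)=O(u^t)\ \ (a\in\g),\qquad Q_\pm(u),\,Q_0(u)=O(u^{N+t}).
\end{align*}
We apply Lemma \ref{lem-Gordon} with $w=\Omega$. We take $i(a)=n$ for the five generators and, if $n\geq 2$, $i(a)=n-1$ for $Q_\pm,Q_0$. If $n\geq 2$, then $A_{\mathbf N}$ is a quotient of $H_{N_{n-1},N_n}$. If $n=1$, then $Q_\pm(u)=Q_0(u)=0$ in $A$, so $A_{\mathbf N}$ is a quotient of $H_{N,N_1}$ for every $N\geq N_1$.

We now bound $\ch H_{N,t}$. Replace $Q_0$ by $Q_0+\Omega=xy$. Degenerate the relations, giving $e,f$ degree $2$, $x,y$ degree $1$ and $h$ degree $0$. Then divide the five generating series by $u^t$ and renumber their coefficients, so that $a_j$ has weight $t+1+j$. Put $l=N-t$. The $h_j$ are now free, and the remaining relations between the series are
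\begin{align}\label{monomial}
ef=0,\qquad ey,\ xf,\ xy=O(u^l).
\end{align}
We remove the odd variables one at a time.

For $0\leq r\leq i\leq l$ let $C_{i,r}$ be the algebra generated by the coefficients of $e,f,x,y$ with relations
\begin{gather*}
ef=0,\qquad x=O(u^i),\qquad f,y=O(u^r),\\
ey=O(u^l),\qquad xf,xy=O(u^{l+r}).
\end{gather*}
Then $C_{0,0}$ is defined by \eqref{monomial}. Let $i<l$. We have $C_{i,r}/(x_i)=C_{i+1,r}$. The element $x_i$ kills itself, and it kills $f_r$ and $y_r$ because $i+r<l+r$. It also kills the coefficients of $u^{l+r}$ in $xf$ and $xy$. This is seen from the coefficient of $u^{i+l+r}$ in the identities $x\cdot xf=x\cdot xy=0$. So the ideal $(x_i)$ is a cyclic $C_{i+1,r+1}$-module, and
\begin{align}\label{rec-x}
\ch C_{i,r}\leq\ch C_{i+1,r}+zq^{t+1+i}\ch C_{i+1,r+1}.
\end{align}

Fix $r$. For $r\leq j\leq l$ and $s\geq 0$ let $C'_{j,s}$ have the same generators and the relations
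\begin{gather*}
ef=0,\qquad x=O(u^l),\qquad f=O(u^r),\\
y=O(u^j),\qquad e=O(u^s),\qquad ey=O(u^{l+s}).
\end{gather*}
Then $C'_{r,0}=C_{l,r}$. For $j<l$ the element $y_j$ kills $y_j$, $e_s$ and the coefficient of $u^{l+s}$ in $ey$, for the same reasons as before. Hence
\begin{align}\label{rec-y}
\ch C'_{j,s}\leq\ch C'_{j+1,s}+z^{-1}q^{t+1+j}\ch C'_{j+1,s+1}.
\end{align}

In $C'_{l,s}$ the only relation among the surviving variables is $ef=0$. Its coefficients form a regular sequence, because the first $m$ nontrivial ones cut out a union of linear spaces of codimension $m$. Therefore
\begin{align*}
\ch C'_{l,s}=\frac{(-zq^{N+1},-q^{N+1}/z,q^{2t+r+s+2})_\infty}{(z^2q^{t+s+1},q^{t+r+1}/z^2)_\infty}.
\end{align*}
Iterate \eqref{rec-x} and \eqref{rec-y}, collect terms by the $q$-binomial theorem, and restore the variables $h_j$. This gives $\ch H_{N,t}\leq\Theta_{N,t}$, where
\begin{align*}
\Theta_{N,t}&=\frac{(-zq^{N+1},-q^{N+1}/z)_\infty}{(q^{t+1})_\infty}\sum_{r,s\geq 0}\frac{z^{r-s}q^{t(r+s)+\binom{r+s+1}2}(q)_{N-t}}{(q)_r(q)_s(q)_{N-r-s-t}}\\
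&\qquad\times\frac{(q^{2t+r+s+2})_\infty}{(z^2q^{t+s+1},q^{t+r+1}/z^2)_\infty}.
\end{align*}
Comparing with \eqref{def-Sigma}, we see that
\begin{align}\label{seed}
\sum_{t=0}^N\frac{q^{t(t+1)}\Theta_{N,t}}{(q)_{N-t}(q)_t}=\Pi\,\beta_N,
\end{align}
with $\beta_N$ as in Lemma \ref{lem-pair}.

If $n\geq 2$, then Lemma \ref{lem-Gordon}, \eqref{seed} and \eqref{chain} give
\begin{align*}
\ch A&\leq\Pi\sum_{N_1\geq\cdots\geq N_{n-1}\geq 0}\frac{q^{\sum_iN_i(N_i+1)}\beta_{N_{n-1}}}{(q)_{N_1-N_2}\cdots(q)_{N_{n-2}-N_{n-1}}}\\
&=\frac\Pi{(q)_\infty}\sum_{j\geq 0}(-1)^jq^{nj(j+1)}\chi_j.
\end{align*}
If $n=1$, then we let $N\to\infty$ in \eqref{seed} and obtain
\begin{align*}
\ch A\leq\sum_{t\geq 0}\frac{q^{t(t+1)}}{(q)_t}\lim_{N\to\infty}\Theta_{N,t}=\frac\Pi{(q)_\infty}\sum_{j\geq 0}(-1)^jq^{j(j+1)}\chi_j.
\end{align*}
In both cases the bound equals $\ch L_k$ by \eqref{KW}. This proves \eqref{criterion}, and with it the theorem.
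\end{proof}

For the $N=2$ algebra we write $T_m$ for the Virasoro modes and use the normalization
\begin{align}\label{GG}
[G_r^+,G_s^-]=2T_{r+s}+(r-s)J_{r+s}+\frac c3\Big(r^2-\frac14\Big)\delta_{r+s,0}.
\end{align}
We need the following known results for $c=3-6p'/p$.
\begin{enumerate}
\item[(a)] The ideal $I$ is generated by a singular vector $\xi$ of weight $D=(p-1)p'$ and charge $0$ \cite[Section 4]{KS}.
\item[(b)] The Zhu algebra of $\mathcal M_c$ is $\C[\Delta,\mu]/(F_1,F_2)$. Here $\Delta$ and $\mu$ are the classes of $T$ and $J$, and $F_1,F_2$ are the classes of $\xi$ and $G^+_{-1/2}G^-_{-1/2}\xi$ \cite[Theorem 1.3]{KS}.
\item[(c)] Let $(p,p')=(2,2n+1)$. By Adamovi\'c's classification of simple modules (\cite{Adamovic}; see also \cite[Section 3]{KS}), the common zero set of $F_1$ and $F_2$ is the union of an at most countable set and the $n$ parabolas
\begin{align}\label{parabolas}
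\Delta+\frac{\mu^2+s(2n+1-s)}{4n+2}=0,\qquad 1\leq s\leq n.
\end{align}
\item[(d)] For $(p,p')=(2,2n+1)$ the vacuum character is (see \cite{EG,CLRW} and the resolution in \cite[Section 3]{KS})
\begin{align*}
\ch\mathcal M_{-6n}=\frac{(-zq^{\frac12},-q^{\frac12}/z)_\infty}{(q)_\infty^2}\sum_{j\geq 0}\frac{(-1)^jq^{(2n+1)j(j+1)/2}(1-q^{2j+1})}{(1+zq^{j+\frac12})(1+q^{j+\frac12}/z)}.
\end{align*}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-N2}]
(1) Let $p\geq 3$. From \eqref{GG} we get
\begin{align*}
G^-_{1/2}G^-_{3/2}G^+_{-3/2}G^+_{-1/2}\xi=4D\Big(D-1+\frac c3\Big)\xi=\frac{4Dp'(p-2)(p+1)}p\,\xi\neq 0.
\end{align*}
So $\gr I$ is nonzero in weight $D+2$ and charge $2$.

We show that $\langle\bar I\rangle$ vanishes in this bidegree. Only the charges $0,\pm1$ occur in $P$. Elements of $\bar I$ have weight at least $D$, and those of charge $1$ have weight at least $D+\frac12$. Elements of $S$ of charge $1$ have weight at least $\frac32$, and those of charge at least $2$ have weight at least $4$. Hence the component in question is spanned by products $G^+b$ with $b\in\bar I$ of charge $1$. Such a $b$ is divisible by the odd variable $G^+$, so $G^+b=0$. Thus $\mathcal M_c$ is not classically free.

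\medskip
(2) Let $(p,p')=(2,2n+1)$. The algebra $\mathcal M_0$ is trivial, so we assume $n\geq 1$. Give $\Delta$ and $\mu$ degrees $2$ and $1$. The class in the Zhu algebra of an even vector $v$ of weight $m$ has degree at most $m$. Its part of degree $m$ is obtained from $\bar v$ by setting $G^\pm=0$, $T=\Delta$ and $J=\mu$.

Let $\Phi$ be the product of the left sides of \eqref{parabolas}. It has degree $2n$, divides $F_1$ and $F_2$, and does not vanish at the origin. The vacuum module shows that $F_1$ and $F_2$ do vanish at the origin. Hence
\begin{align*}
F_1=\gamma_1\mu\,\Phi,\qquad F_2=(\gamma_2\Delta+\gamma_3\mu^2+\gamma_4\mu)\,\Phi
\end{align*}
for some constants $\gamma_i$. If $\gamma_1$ or $\gamma_2$ were zero, the common zero set would contain a curve through the origin, contrary to (c). So $\gamma_1\gamma_2\neq 0$. Put $w=T+J^2/(4n+2)\in P$. Modulo $G^+G^-$ we have
\begin{align}\label{symbols}
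\bar\xi\equiv\gamma_1w^nJ,\qquad \overline{G^+_{-1/2}G^-_{-1/2}\xi}\equiv w^n(\gamma_2T+\gamma_3J^2).
\end{align}

By charge, $\overline{G^\pm_{-1/2}\xi}=B_\pm G^\pm$ with $B_\pm\in\C[T,J]$. The mode $G^\pm_{-1/2}$ acts on $P$ as an odd derivation that sends $G^\mp$ to $2T$ and the other generators into $\C G^\pm$. Therefore
\begin{align*}
\overline{G^\pm_{-1/2}G^\mp_{-1/2}\xi}\equiv 2TB_\mp\pmod{G^+G^-}.
\end{align*}
Comparison with \eqref{symbols} gives $\gamma_3=0$ and $B_-=\frac12\gamma_2w^n$. The anticommutator of the two modes is $2T_{-1}$, which acts as zero on $P$, so $B_+=-B_-$.

Thus $\bar I$ contains a set $X$ consisting of $w^nG^+$, $w^nG^-$ and two elements congruent to $w^nJ$ and $w^nT$ modulo $G^+G^-$. Degenerate these relations, giving $G^\pm$ degree $-1$ and $J,T$ degree $0$. We get
\begin{align*}
\ch S/\langle X\rangle\leq\ch A,\qquad A=S/\langle w^nJ,w^nT,w^nG^+,w^nG^-\rangle.
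\end{align*}
In $A$ we have $w(u)^{n+1}=0$. Apply Lemma \ref{lem-Gordon} with $E=\{J,G^+,G^-\}$ and $i(a)=n$. The relation $w(u)=0$ eliminates $T$, so
\begin{align*}
\ch A_{\mathbf N}\leq\frac{(-zq^{N_n+\frac32},-q^{N_n+\frac32}/z)_\infty}{(q^{N_n+1})_\infty}.
\end{align*}
Hence $\ch S/\langle X\rangle$ is bounded by the right side of \eqref{main-N2}.

To evaluate this bound we use the Bailey pair
\begin{align*}
\alpha_j=\frac{(-1)^jq^{j(j+1)/2}(1-q^{2j+1})}{(1+zq^{j+\frac12})(1+q^{j+\frac12}/z)},\qquad \beta_N=\frac1{(-zq^{\frac12},-q^{\frac12}/z)_{N+1}}.
\end{align*}
Its defining relation is the partial fraction expansion of $\beta_N$ as a function of $z+z^{-1}$, since
\begin{align*}
\prod_{\substack{0\leq i\leq N\\ i\neq j}}\frac1{(1-q^{i+j+1})(1-q^{i-j})}=\frac{(-1)^jq^{j(j+1)/2}(1-q^{2j+1})}{(q)_{N-j}(q)_{N+j+1}}.
\end{align*}
By \eqref{chain}, the right side of \eqref{main-N2} equals
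\begin{align*}
\frac{(-zq^{\frac12},-q^{\frac12}/z)_\infty}{(q)_\infty^2}\sum_{j\geq 0}q^{nj(j+1)}\alpha_j,
\end{align*}
which is $\ch\mathcal M_{-6n}$ by (d). So \eqref{criterion} holds. Hence $\mathcal M_{-6n}$ is classically free, and \eqref{main-N2} follows.
\end{proof}

\end{document}
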